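# Coherence spaces separate connected proof-nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tortora de Falco showed that the coherence space model identifies some distinct normal proof-nets of multiplicative exponential linear logic (MELL). He conjectured that the multiset-based model separates all *connected* ones. We prove this conjecture. The proof also covers Girard's original set-based model, both hypercoherence models, and nets whose weakenings occur only as conclusions or under ⅋. In each case a single point of the interpretation, over a finite space, distinguishes the net from every other MELL net.

## 1. Introduction

A model is *injective* for a class of proofs if two proofs in the class with the same interpretation have the same normal proof-net. This is the linear logic counterpart of Friedman's completeness theorem for the typed λ-calculus.

### Previous results

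Tortora de Falco [T03] proved that the coherent model is not injective for MELL. He proved that its multiset-based version is injective for the fragment (?⅋)LL,

$$A ::= X \mid {?A}⅋A \mid A⅋{?A} \mid A⅋A \mid A\otimes A \mid {!A}\qquad(X\text{ a literal}),$$

which contains the simply typed λ-calculus. He conjectured injectivity for all *connected* nets, those of proofs without weakening, ⊥ or mix. He reduced this to the existence of *injective experiments*, which give distinct labels to distinct axioms. Di Donna and Tortora de Falco [DT23] proved the conjecture for a fragment of the connected nets. To my knowledge the general case has remained open.

The *relational* model is injective for connected nets [dCT12, GPT16] and for all of MELL [dC18]. These results do not transfer. The coherent model discards every experiment that violates a coherence constraint at a contraction, and the difficulty is to show that an informative experiment survives.

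### New results

We treat four models together: coherence spaces and hypercoherences, each with set-based or multiset-based exponentials.

Call a node of a net *dead* if it is a ⊥, a weakening, or a ⅋ of two dead nodes. This is a variant of the erasing nodes of [DT25]. Call a net *guarded* if every dead node is a conclusion or a premise of a ⅋. Connected nets are guarded, since they have no dead nodes. So are the nets of (?⅋)LL, since a node whose type is in the grammar above is never dead.

The following hold in each of the four models. Definitions are in §2.

**Theorem A.** *Every guarded net has an injective experiment taking one copy of each box. More generally, every reduced expansion of a guarded derivation has an injective experiment, over a finite space, in which distinct premises of a ?-node have distinct labels.*

**Theorem B.** *For every guarded derivation π there are a finite space $E$ and a point $p$ such that, over any space containing $E$ as an induced subspace:*

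1. *$p\in[\![\pi]\!]$;*
2. *if π′ is any derivation of the same sequent, guarded or not, and $p\in[\![\pi']\!]$, then π and π′ have the same net.*

**Corollary C.** *There is one countable space over which the model is injective for all guarded nets. In particular, Tortora de Falco's conjecture holds.*

Section 7 shows that injectivity fails in all four models if dead premises are allowed for any one of ⊗, ? or !.

### Method

Guerrieri, Pellissier and Tortora de Falco [GPT22] run the same elementary rules on a net and on its Taylor expansion. They test the compatibility of a *set* of resource structures by unwinding all its members simultaneously.

Our construction loosely resembles this: we unwind sets of subtrees of a single element of the Taylor expansion, and record each step as a Boolean clause. A satisfying assignment defines the space we need. If there were none, a maximum principle in an ordered free group would force a nonempty reduced word to be trivial. This use of orders is inspired by Mineyev's proof of the Hanna Neumann conjecture [M12].

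## 2. Definitions

### Nets and expansions

Formulas are built from variables $X$, their duals $X^\perp$, and $1,\bot,\otimes,⅋,!,?$. A *derivation* is a cut-free one-sided MELL sequent proof with atomic axioms and without mix.

A *structure* is a finite forest with ordered roots, whose nodes are typed by formulas as follows.

- A node of type $A\otimes B$ or $A⅋B$ has a first child of type $A$ and a second child of type $B$.
- A node of type $!A$ or $?A$ has a finite unordered set of children of type $A$.
- All other nodes are leaves. The atomic leaves are partitioned into *links* $\{v,v^\perp\}$, whose two ends have dual types.

A node is *atom-free* if its subtree contains no atomic leaf.

The *expansions* of a derivation, which are the elements of its Taylor expansion, are obtained by replaying its rules.

- An axiom gives two linked leaves, and the 1-rule gives one leaf.
- Exchange permutes roots. Weakening and the ⊥-rule add a childless root.
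- Dereliction and the ⅋-rule add a root whose children are the active roots. The ⊗-rule does the same on the disjoint union of expansions of its two premises.
- Contraction merges two ?-roots, uniting their children.
- For a promotion with premise $\pi_0$ proving $\vdash ?\Gamma,A$, take $n\ge0$ disjoint expansions $\rho_1,\dots,\rho_n$ of $\pi_0$. Call their $?\Gamma$-roots *side roots*. For each formula of $?\Gamma$, merge the $n$ corresponding side roots into one root, which is childless if $n=0$. Add a !-root whose children are the $A$-roots $c_1,\dots,c_n$.

In the last case, the *copy* $K(c_j)$ is the set of nodes of $\rho_j$ other than its side roots. No rule changes the subtree of a non-root node or the type of its parent.

An expansion is *positive* if every !-node has a child. A positive expansion is:

- *reduced* if every atom-free !-node has exactly one child;
- *ample* if every !-node that is not atom-free has at least two children.

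The *net* of π is the expansion with $n=1$ at every promotion, equipped with the sets $K(c)$ as boxes. Nets are taken up to isomorphism. This is the usual syntax with generalized ?-nodes [DR95].

A node is *dead* if it has type ⊥, is a childless ?-node, or is a ⅋-node with two dead children. Otherwise it is *live*. A structure is *guarded* if every dead node is a root or a child of a ⅋-node. A derivation is guarded if its net is.

A *folding* $h:\rho'\to\rho$ is a map on nodes that preserves types, links and the list of roots, and maps the children of each $v$ *onto* the children of $h(v)$, in order at ⊗ and ⅋. A folding is surjective. A node $v$ is childless, atom-free or dead exactly when $h(v)$ is. Hence ρ′ is guarded exactly when ρ is. By induction on the derivation, every positive expansion folds onto the net.

### The four models

Fix $\kappa=2$ for coherence spaces or $\kappa=\infty$ for hypercoherences. A *bag* is a finite set or a finite multiset, according to the model. A *test set* is a nonempty finite set with at most κ elements.

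A *space* $E$ is a set with a family of test subsets, called coherent, that includes all singletons. We interpret every variable by the same space $E$.

The *tokens* of an atomic type are the elements of $E$. The units have one token $*$. Tokens of ⊗- and ⅋-types are pairs, and tokens of !- and ?-types are bags. A *section* of a set $w$ of bags is a test set that is contained in their union and meets each of them.

Let $w$ be a test set of tokens of a given type. If $w$ is a singleton, it is both *coherent* and *incoherent*. Otherwise it is exactly one of the two:

| Type | Condition |
|---|---|
| $X$ | coherent iff coherent in $E$ |
| $X^\perp$ | incoherent iff coherent in $E$ |
| $A\otimes B$ | coherent iff both projections are coherent |
| $A⅋B$ | incoherent iff both projections are incoherent |
| $!A$ | coherent iff all sections are coherent |
| $?A$ | incoherent iff all sections are incoherent |

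A set or bag is a *clique* if all test sets of its elements are coherent, and an *anticlique* if they are all incoherent. The *web* of a formula consists of the tokens in which every !-bag is a clique and every ?-bag is an anticlique.

A *labelling* ℓ of a structure assigns to each node a token of its type. Linked leaves get the same token. The label of a compound node is the pair or bag of the labels of its children. Thus ℓ is determined by its values on links. It is *injective* if these values are distinct, and it is an *experiment* if all labels lie in the webs. Its *result* is the tuple of root labels.

The interpretation $[\![\pi]\!]$ is the set of results of experiments on expansions of π. This is the usual rule-by-rule definition, unfolded. We use the standard soundness of these models [G87, E93, B11]: the interpretation depends only on the net, is invariant under cut elimination and η-expansion, and is a clique. The last statement means:

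> **(S)** A test subset of $[\![\pi]\!]$ whose projections to all conclusions are incoherent is a singleton.

**Lemma 1.**

(a) *A labelling of an expansion is an experiment provided that the label of every ?-node is an anticlique.*

(b) *In the set-based models, every point of $[\![\pi]\!]$ is the result of an experiment in which distinct children of a !-node have distinct labels.*

*Proof.* Both parts are inductions on π in which only promotion needs an argument. Subbags of anticliques are anticliques. So the induced labellings of $\rho_1,\dots,\rho_n$ are experiments, using the induction hypothesis in case (a). Let their results be $(\gamma_j,a_j)\in[\![\pi_0]\!]$.

Let $w$ be a test set of these results. Its projection to any formula of $?\Gamma$ is incoherent, because its sections lie in the anticlique labelling the merged root. By (S), if the last projection of $w$ is also incoherent, then $w$ is a singleton.

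Every test subset of $\{a_1,\dots,a_n\}$ is the last projection of such a $w$. Hence $\{a_1,\dots,a_n\}$ is a clique, which proves (a).

It also follows that $a_i=a_j$ implies $\gamma_i=\gamma_j$. For (b), keep one index for each distinct result and apply the induction hypothesis to it. The overall result is unchanged because bags are sets. ∎

## 3. The live part of an expansion

Call ⊗- and !-nodes *conjunctive*, and ⅋- and ?-nodes *disjunctive*. A *skeleton* is a forest with links built by these rules:

1. Take two linked leaves, or one leaf of type 1.
2. Take $n\ge1$ disjoint skeletons and add a conjunctive root whose children are one root from each.
3. Take one skeleton and add a disjunctive root whose children are $n\ge1$ of its roots.

Write $\rho^\circ$ for the restriction of ρ to its live nodes. The parent of a live node is live. A ⅋-node may have only one child in $\rho^\circ$.

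**Lemma 2.** *If ρ is a guarded positive expansion, then $\rho^\circ$ is a skeleton.*

*Proof.* Deleting a disjunctive root from a skeleton leaves a skeleton: omit the step that created it.

Now use induction on the derivation. The expansions of the premises are again guarded and positive. Axioms and 1 give rule 1. Exchange, weakening and ⊥ add nothing to the live part. The ⅋-rule adds nothing or is an instance of rule 3. By guardedness, dereliction and ⊗ act on live roots, so they are instances of rules 3 and 2.

For contraction, delete whichever of the two roots are live. Then add the merged root by rule 3 if it is live.

For promotion, delete the live side roots of each $\rho_j^\circ$. Each $c_j$ is live by guardedness, so rule 2 adds the !-root. Then add the live merged roots by rule 3. ∎

Following [DR89], a *switching* of a skeleton chooses one child of each disjunctive node. Its *graph* has all the nodes of the skeleton. Its edges are the links, the edges from conjunctive nodes to their children, and the edges from disjunctive nodes to their chosen children.

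**Lemma 3.** *Every switching graph of a skeleton is a tree. Moreover, a nonempty set $S$ of nodes is the whole skeleton if it:*

- *is closed under children and links;*
- *contains every conjunctive node that has some child in $S$;*
- *contains every disjunctive node that has all its children in $S$.*

*Proof.* The first claim is immediate by induction on rules 1–3. For the second, let every disjunctive node outside $S$ choose a child outside $S$. No edge of the resulting tree joins $S$ to its complement. ∎

## 4. Two lemmas on ordered groups

Throughout §§4–5, fix a guarded positive expansion ρ. Let $N\ge2$ bound the number of children of its !-nodes. For a ⊗- or ⅋-node $v$, write $v\cdot1$ and $v\cdot2$ for its children. For a !-node $v$, fix a surjection $i\mapsto v\cdot i$ from $\{1,\dots,N\}$ onto its children.

Let $G$ be the free group on $g_0,\dots,g_N$, with identity $e$. Fix a total order on $G$ that is invariant under left and right multiplication. Every free group has one [N49]. Adjoin an absorbing least element $0$, write $G_0=G\cup\{0\}$, and set $\max\emptyset=0$.

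A *potential* is a map $t$ from the live nodes to $G_0$ such that:

- **(P1)** $t(v^\perp)=g_0\,t(v)$ whenever the type of $v$ is a variable.
- **(P2)** $t(c)=\max\{g_i\,t(v): v\cdot i=c\}$ for each child $c$ of a conjunctive node $v$.
- **(P3)** For each live disjunctive node $v$, either $g_1t(v)=\max\{t(c):c\text{ a live child of }v\}$, or two distinct live children of $v$ have the same nonzero value.

**Lemma 4 (rigidity).** *A potential is identically zero or injective.*

*Proof.* Conditions (P1)–(P3) restrict to each skeleton occurring in the construction of $\rho^\circ$. We show by induction on this construction that:

(i) the first alternative of (P3) holds at every disjunctive node;

(ii) $t$ is zero or injective.

For (i), only the new root in rule 3 needs checking. Its children lie in one smaller skeleton, where (ii) excludes the second alternative.

To deduce (ii), choose a switching that selects a child of maximal value at every disjunctive node. Orient and label the edges of its tree as follows.

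- A link goes from its $X$-end to its $X^\perp$-end, with label $g_0$.
- An edge goes from a conjunctive node $v$ to each child $c$, with a label $g_i$ attaining the maximum in (P2).
- An edge goes from a disjunctive node to its chosen child, with label $g_1$.

Every edge $v\to v'$ with label $g$ satisfies $t(v')=g\,t(v)$. Since the tree is connected, $t$ is either identically zero or nowhere zero.

The edges leaving a node have distinct labels. So do the edges entering it: there is at most one link, labelled $g_0$, and at most one edge from the parent, labelled $g_i$ with $i\ge1$. Thus the tree is folded in the sense of [S83], and the path between two distinct nodes $v,v'$ spells a nonempty reduced word. So $t(v')=g\,t(v)$ for some $g\ne e$. If $t$ is nowhere zero, it is therefore injective. ∎

Next, consider a finite family Φ of Boolean clauses in which each *occurrence* of a literal carries a weight in $G$. Repeated literals are allowed. For $m:\Phi\to G_0$ and a variable $x$, put

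$$m^+(x)=\max\{g\,m(C): x\text{ occurs positively in }C\text{ with weight }g\}.$$

Define $m^-(x)$ in the same way from the negative occurrences.

**Lemma 5 (balance).** *If Φ is unsatisfiable, there is a map $m$, not identically zero, with $m^+(x)=m^-(x)$ for every variable $x$.*

*Proof.* Use induction on the number of variables. If there are none, Φ contains an empty clause, and the constant map $e$ works.

Otherwise choose a variable $x$. Setting $x$ to false deletes the clauses containing $\neg x$ and erases $x$ from the others. The resulting family is unsatisfiable. Apply the induction hypothesis and extend by zero. This gives a nonzero map $m_0$ that is balanced at every other variable and has $m_0^-(x)=0$. Setting $x$ to true similarly gives $m_1$ with $m_1^+(x)=0$.

If $m_0^+(x)=0$, take $m_0$. If $m_1^-(x)=0$, take $m_1$.

Otherwise we rescale. Right multiplication by a group element preserves balance, so we may assume $m_0^+(x)=e=m_1^-(x)$. Left multiplication commutes with maxima, so the pointwise maximum of $m_0$ and $m_1$ is balanced at every variable, including $x$. ∎

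## 5. Injective experiments exist

### The unwinding clauses

A *bundle* is a set $u$ of live nodes of the same type, with $2\le|u|\le\kappa$. Where they make sense, put $u^\perp=\{v^\perp:v\in u\}$ and $u\cdot i=\{v\cdot i:v\in u\}$. If $u$ is conjunctive, each $u\cdot i$ is a bundle by guardedness.

A bundle is *aligned* if its members have disjunctive parents, all of the same type, and, when that type is a ⅋, the members are all first children or all second children.

Introduce a variable $x_u$ for each bundle $u$. Its intended meaning is that the labels of $u$ form an incoherent set that is not a singleton. Let Φ consist of the following clauses.

| | Clause | For each | Weights |
|---|---|---|---|
| (L) | $\neg x_u\vee\neg x_{u^\perp}$ | $u$ whose type is a variable | $e,\ g_0$ |
| (U) | $\neg x_u$ | $u$ of type 1 | $e$ |
| (C) | $\neg x_u\vee\bigvee_i x_{u\cdot i}$ | conjunctive $u$ | $e,\ g_1,g_2,\dots$ |
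| (D) | $\neg x_u\vee x_s$ | aligned $s$ whose set $u$ of parents is not a singleton | $e,\ g_1$ |
| (W) | $x_s$ | aligned $s$ with a single parent | $g_1$ |

In (C), the index $i$ ranges over $\{1,2\}$ for ⊗ and over $\{1,\dots,N\}$ for !. The clauses (W) express the constraints at contractions.

**Proposition 6.** *Φ is satisfiable.*

*Proof.* Suppose not, and take $m$ from Lemma 5. Define

$$\tau(u)=m^+(x_u)=m^-(x_u),\qquad t(v)=\max\{\tau(u):u\text{ a bundle containing }v\}.$$

We check that $t$ is a potential.

*(P1).* Let the type of $u$ be a variable. The only negative occurrences of $x_u$ and $x_{u^\perp}$ are in their common clause (L). Hence $\tau(u^\perp)=g_0\tau(u)$. Take the maximum over $u\ni v$.

*(P2).* Let $c$ be a child of a conjunctive node $v$. For $u\ni v$, the only negative occurrence of $x_u$ is in its clause (C), so that clause has $m$-value $\tau(u)$. The positive occurrences of variables $x_s$ with $c\in s$ are exactly the $i$-th positive literals of these clauses, for those $i$ with $v\cdot i=c$. Therefore

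$$t(c)=\max\{g_i\tau(u):u\ni v,\ v\cdot i=c\}=\max\{g_it(v):v\cdot i=c\}.$$

*(P3).* Let $v$ be live and disjunctive, and let $M$ be the maximum of $t$ over its live children. Computing τ from negative occurrences gives

$$t(v)=\max\{m(C): C\text{ a clause (D) whose set of parents contains }v\}.$$

Computing τ from positive occurrences gives

$$M=g_1\max\{m(C): C\text{ a clause (D) or (W) whose set of parents contains }v\}.$$

Suppose $M\ne g_1t(v)$. Then $M$ is nonzero and is attained at a clause (W), say $x_s$, where $s$ consists of children of $v$. Each $c\in s$ satisfies $M\ge t(c)\ge\tau(s)\ge M$. Since $|s|\ge2$, the second alternative of (P3) holds.

So $t$ is a potential. Since $m$ is nonzero and no clause is empty, τ is not identically zero. Choose a bundle $u$ maximizing τ. Then $t(v)=\tau(u)\ne0$ for every $v\in u$, and $|u|\ge2$. This contradicts Lemma 4. ∎

### Proof of Theorem A

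Assume now that ρ is reduced. This includes the case where ρ is the net itself. Fix an assignment satisfying Φ.

Let $E$ be the set of links of ρ. A test set of at least two links is declared coherent unless it is the set of links of a bundle $u$, whose type is a variable, with $x_u$ true. Let ℓ label each link by itself.

We need two observations.

**(F1)** Whether a node is dead is determined by its type and label. A test set containing the label of a dead node of that type is incoherent.

This follows by induction on the type, since a set of bags containing the empty bag has no sections.

**(F2)** Two distinct nodes with the same type and label are atom-free.

Their subtrees are disjoint, because proper descendants have smaller types. If one subtree contained an atomic leaf, then following equal labels would give a leaf of the same type and label in the other. But a link has only one end of each type.

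**Claim 1.** *If $x_u$ is true, then ℓ is not constant on $u$.*

Use induction on the type, and suppose that ℓ is constant on $u$. By (F2), the members of $u$ are atom-free, so the type is not atomic. It is not 1, by (U), and it is not ⊥, since $u$ is live. In each remaining case we find a bundle of smaller type whose variable is true and on which ℓ is constant, a contradiction.

- If $u$ is conjunctive, (C) makes some $x_{u\cdot i}$ true. The labelling is constant on $u\cdot i$. For !, this holds because ρ is reduced, so each member of $u$ has one child.
- If $u$ consists of ⅋-nodes, (F1) gives an $i$ such that all members of $u\cdot i$ are live. Apply (D) to $u\cdot i$.
- If $u$ consists of ?-nodes, their common label has an element $a$. Choose a child labelled $a$ of each member. These children are live by guardedness, and (D) applies.

**Claim 2.** *If $x_u$ is true, then the set $\ell(u)$ is incoherent.*

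Again use induction on the type. For $X$ this is the definition of $E$. For $X^\perp$ it follows from (L). The units do not occur.

If $u$ is conjunctive, some $x_{u\cdot i}$ is true. By induction and Claim 1, $\ell(u\cdot i)$ is not coherent. It is a projection or a section of $\ell(u)$, so $\ell(u)$ is incoherent.

If $u$ consists of ⅋-nodes, consider either projection $\ell(u\cdot i)$. If some member of $u\cdot i$ is dead, the projection is incoherent by (F1). Otherwise it is incoherent by (D) and induction.

If $u$ consists of ?-nodes, let σ be a section of $\ell(u)$ with at least two elements. There is an aligned bundle $s$ with $\ell(s)=\sigma$ whose set of parents is $u$:

- For $\kappa=\infty$, take all children of members of $u$ whose labels lie in σ.
- For $\kappa=2$, membership defines a bipartite graph between the two-element sets σ and $u$, with no isolated vertex. This graph has a perfect matching, which supplies $s$.

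By (D) and induction, σ is incoherent. This proves Claim 2.

Finally, every bundle of children of a single ?-node has a true variable, by (W). By Claim 1, distinct children have distinct labels. By Claim 2, these labels form an anticlique. Lemma 1(a) now shows that ℓ is an experiment. ∎

## 6. One point determines the net

We first recover the boxes from an expansion. The idea that two copies of each box suffice under a connectedness hypothesis comes from [GPT16]. We prove the version we need.

**Lemma 7.** *Let ρ and ρ′ be guarded ample expansions of π and π′. If they are isomorphic as structures, then π and π′ have the same net.*

*Proof.* Let $c$ be a child of a !-node $o$ of ρ. Let $\mathrm{Cl}(c)$ be the least set $S\ni c$ such that:

- $S$ is closed under children and links;
- $S$ contains every node, other than $o$ and the ?-nodes, that has a child in $S$;
- $S$ contains every ?-node whose set of children is nonempty and included in $S$.

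This set depends only on the structure. We claim that $\mathrm{Cl}(c)=K(c)$. Write $c=c_j$, with the notation of the promotion that created $o$.

*First, $\mathrm{Cl}(c)\subseteq K(c)$.* If $c$ is the only child of $o$, then it is atom-free. Its subtree satisfies the closure conditions and lies in $K(c)$.

Otherwise $o$ has another child $c_k$. A node $v\ne o$ outside $K(c)$ with a child in $K(c)$ is a ?-node into which a live side root of $\rho_j$ was merged. The corresponding side root of $\rho_k$ also has a child, because both expansions fold onto the same net. So $v$ has a child outside $K(c)$. Hence $K(c)$ satisfies the closure conditions.

*Second, $K(c)\subseteq\mathrm{Cl}(c)$.* In $\rho_j^\circ$, take the live nodes of $\mathrm{Cl}(c)$, together with the live side roots all of whose children lie in $\mathrm{Cl}(c)$. By Lemmas 2 and 3, this set is all of $\rho_j^\circ$. The children of side roots are live, so they lie in $\mathrm{Cl}(c)$. Every node of $K(c)$ is in the subtree of $c$ or of one of these children. This proves the claim.

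The same holds in ρ′, so any isomorphism $\rho\cong\rho'$ preserves copies.

Now choose one child of every !-node of ρ and delete the copies of all unchosen children. By induction on π, what remains is the net of π, with the remaining parts of the chosen copies as boxes. Transporting these choices to ρ′ gives an isomorphism between the two nets. ∎

The next lemma handles the set-based models, which forget multiplicities.

**Lemma 8.** *Let $h:\rho'\to\rho$ be a folding between guarded positive expansions. If $h$ is injective on the children of each !-node, then it is an isomorphism.*

*Proof.* Fix a switching of $\rho^\circ$. At each live disjunctive node $v$ of ρ′, choose a child that maps to the child chosen at $h(v)$. Then $h$ maps one switching tree to the other.

This map is injective on the neighbours of each vertex. Indeed, it preserves the roles of parent, child and link partner, and it is injective on the children of conjunctive nodes. So it sends non-backtracking paths to non-backtracking paths. Since both graphs are trees, $h$ is injective on live nodes.

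Dead nodes map to dead nodes, and each is a root or the first or second child of a ⅋-node. Induction on the distance from the roots now gives injectivity on all nodes. A bijective folding is an isomorphism. ∎

### Proof of Theorem B

Build an expansion ρ of π as follows. At each promotion take $n=1$ if the promoted root is atom-free in the net of the premise, and $n=2$ otherwise. This expansion is guarded, reduced and ample.

Take $E$ and ℓ from Theorem A, and let $p$ be the result of ℓ. Distinct children of a ?-node have distinct labels by Theorem A. Distinct children of a !-node have distinct labels by (F2).

Passing to a space containing $E$ as an induced subspace does not change the coherence of tokens built from $E$. So $p\in[\![\pi]\!]$ over any such space.

Suppose that $p$ is also the result of an experiment ℓ′ on an expansion ρ′ of π′. In the set-based models, choose this experiment as in Lemma 1(b).

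Define $h:\rho'\to\rho$ starting from the roots, maintaining $\ell(h(v))=\ell'(v)$. At a ⊗- or ⅋-node, map the children in order. At a !- or ?-node $v$, send each child to the unique child of $h(v)$ with the same label.

Equality of bags makes $h$ onto on children. It preserves links because ℓ is injective. Thus $h$ is a folding, and consequently ρ′ is positive and guarded.

The children of a !-node of ρ′ have distinct labels. In the set-based models this holds by the choice of ℓ′. In the multiset-based models it holds because the corresponding bag in ρ has no repetitions. So $h$ is injective on these children.

By Lemma 8, $h$ is an isomorphism. In particular ρ′ is ample, and Lemma 7 shows that the nets are equal. ∎

### Proof of Corollary C

Take the disjoint union of one finite space from each isomorphism class, and declare coherent every test set that meets two summands. This countable space contains every finite space as an induced subspace. Over it, Theorem B shows that, for guarded π, even the inclusion $[\![\pi]\!]\subseteq[\![\pi']\!]$ forces the nets to be equal. ∎

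The corollary extends by soundness to proofs with cuts and non-atomic axioms whose η-expanded normal forms are guarded. This includes all of unit-free MELL without weakening, since neither cut elimination nor η-expansion introduces a weakening there.

## 7. The hypothesis on dead nodes

Guardedness forbids dead children of ⊗-, ?- and !-nodes. None of the three prohibitions can simply be dropped, in any of the four models. Failure of coherent injectivity for full MELL is due to [T03]. The examples below separate the three cases.

**Dead children of ⊗.** From two axioms derive $\vdash X,X^\perp,X,X^\perp,\bot\otimes\bot$. Pair the atoms by ⅋-rules, either along the links or across them. Dereliction and contraction give two different nets of

$$\vdash ?(X⅋X^\perp),\ \bot\otimes\bot.$$

Label the links $a$ and $b$. The ?-root has label $[(a,a),(b,b)]$ in one net and $[(a,b),(b,a)]$ in the other. In either case an experiment requires $\{a,b\}$ to be incoherent for both $X$ and $X^\perp$. So $a=b$, and the interpretations coincide over every space.

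**Dead children of ?.** In the same example, replace $\bot\otimes\bot$ by $?\bot\otimes{?\bot}$, using two derelictions.

**Dead children of !.** Put $T={!\bot}\otimes{!\bot}$. Given derivations $P,Q$ whose conclusions are all ?-formulas, form $f(P,Q)$ as follows. Add a ⊥ to each and promote it, tensor the two results, derelict, and contract all conclusions $?T$.

Let $P_1,\dots,P_4$ be copies of the derivation of $\vdash ?1$ by dereliction. Then $f(f(P_1,P_2),f(P_3,P_4))$ proves

$$\vdash ?T,\ ?1,\ ?1,\ ?1,\ ?1.$$

Every test set of tokens of $T$ is coherent. So in any experiment all children of the $?T$-root have the same label, say a pair of bags of sizes $n$ and $m$. The four $?1$-roots then carry bags of sizes $n^2,\ nm,\ mn,\ m^2$, where $n,m\in\{0,1\}$ in the set-based models. Exchanging the middle two $?1$-conclusions changes the net but not its interpretation.
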